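# Sharp Weyl laws for exponentially small singular values of $\bar\partial$ on a Riemann surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hitrik, Sjöstrand and Vogel proved a Weyl law, with remainder $o(1/h)$, for the singular values in $[0,e^{-\tau/h}]$ of the weighted operator $h\bar\partial$ on a compact Riemann surface. They assumed that the weight is smooth and that its Laplacian vanishes transversally. We prove the law for every continuous weight, and for high powers of any line bundle. For Hölder weights we obtain the optimal remainder $O(\log(1/h))$, from bounds that stay valid down to $\tau\asymp h\log(1/h)$. When the Laplacian of the weight is bounded we find, for almost every $\tau$, a second term given by a capacity, with remainder $O(1)$. An analytic example shows that "almost every" cannot be replaced by "every".

## 1. Introduction and statement of results

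The small singular values of a non-self-adjoint semiclassical operator govern the growth of its resolvent. Those that are exponentially small record tunneling between the regions where the bracket $\frac1i\{p,\bar p\}$ of its symbol has opposite signs. For the $\bar\partial$ operator with an exponential weight on a compact Riemann surface, Hitrik, Sjöstrand and Vogel [HSV] found the leading term of their counting function, under a transversality condition on the weight. In this paper we remove that condition, determine the true size of the remainder, and compute the second term.

### 1.1. The setting

Let $M$ be a compact connected Riemann surface with a conformal metric, of area $|M|$ and Laplacian $\Delta\le0$. Functions are integrated with respect to area. Let $L$ be a holomorphic line bundle with a Hermitian metric of constant curvature $\beta=2\pi\deg L/|M|$, and let $\varphi\in C(M;\mathbb R)$.

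For $0<h\le 1/2$, let $E_h$ be $L^{1/h}$ with its pointwise norm multiplied by $e^{-\varphi/h}$. Here $1/h$ is an integer, unless $L$ is trivial. Let $t_1\le t_2\le\dots$ be the singular values of
$$P=h\bar\partial:L^2(M,E_h)\to L^2_{0,1}(M,E_h),$$
and let $N([0,\lambda])$ count those in $[0,\lambda]$. For trivial $L$ this is the operator of [HSV].

For $\tau>0$ we set
$$\mathcal E(\tau)=\inf_{\substack{\psi\in W^{1,2}(M)\\ \varphi-\tau\le\psi\le\varphi}}\int\Big(\tfrac12|d\psi|^2+\beta(\varphi-\psi)\Big),\qquad V(\tau)=2\pi\deg L-\mathcal E'(\tau).\tag{1.1}$$
Suppose that $b=\beta+\Delta\varphi$ is bounded. A minimizer $\psi_\tau$ then solves a double obstacle problem, with contact sets $S^+_\tau=\{\psi_\tau=\varphi\}$ and $S^-_\tau=\{\psi_\tau=\varphi-\tau\}$, and we shall see that
$$V(\tau)=\int_{S_\tau^+}b.\tag{1.2}$$

The main result of [HSV], their Theorem 5, concerns trivial $L$ and smooth $\varphi$ with
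$$d\Delta\varphi\ne0\quad\text{on }\gamma=\{\Delta\varphi=0\}.\tag{1.3}$$
It states that for fixed $0<\tau<\operatorname{osc}\varphi=\max\varphi-\min\varphi$,
$$N([0,e^{-\tau/h}])=\frac{V(\tau)}{2\pi h}+\frac{o(1)}h,\qquad h\to0.\tag{1.4}$$

### 1.2. Weyl asymptotics for arbitrary weights

**Theorem 1.** *Let $L$ be arbitrary and let $\varphi$ be continuous.*

*(a) The function $V$ is well defined, convex and nonincreasing, and (1.4) holds for every $\tau>0$.*

*(b) If $\varphi$ is Hölder continuous, there is a constant $C$ such that, with $\ell=Ch\log(1/h)$, for all $h$ and all $\tau>\ell$,*
$$\frac{V(\tau+\ell)}{2\pi h}-C\le N([0,e^{-\tau/h}])\le\frac{V(\tau-\ell)}{2\pi h}+C.\tag{1.5}$$
*In particular, the remainder in (1.4) is $O(\log(1/h))$, uniformly for $\tau$ bounded away from $0$.*

### 1.3. The second term

When $\Delta\varphi$ is bounded, the contact sets form a condenser, of capacity
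$$\operatorname{cap}(\tau)=\inf\Big\{\int|d\chi|^2;\ \chi\in W^{1,2}\cap C(M),\ \chi|_{S^+_\tau}=0,\ \chi|_{S^-_\tau}=1\Big\}.$$
We shall see that $\operatorname{cap}=-V'$ wherever $V$ is differentiable.

**Theorem 2.** *Let $L$ be arbitrary and let $\Delta\varphi\in L^\infty(M)$. For almost every $\tau>0$ we have, as $h\to0$,*
$$N([0,e^{-\tau/h}])=\frac{V(\tau)}{2\pi h}+\frac{\operatorname{cap}(\tau)}{4\pi}\log\frac1h+O(1),\tag{1.6}$$
$$N([0,h^{1/2}e^{-\tau/h}])=\frac{V(\tau)}{2\pi h}+O(1).\tag{1.7}$$
*If moreover $\operatorname{cap}(\tau)>0$, then $t_n\asymp h^{1/2}e^{-\tau/h}$ whenever $n-V(\tau)/(2\pi h)$ stays bounded.*

No regularity of the free boundaries is assumed. For trivial $L$, the capacity is positive on $(0,\operatorname{osc}\varphi)$. The logarithm in Theorem 1 is therefore attained by *every* nonconstant weight with bounded Laplacian. Since $N$ is an integer, $O(1)$ cannot be replaced by $o(1)$. The exceptional set cannot be removed either.

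**Theorem 3.** *On the flat torus, with $L$ trivial, there are a real analytic $\varphi$ and a rate $\tau_0\in(0,\operatorname{osc}\varphi)$, near which $V$ is $C^1$, such that*
$$N([0,e^{-\tau_0/h}])=\frac{V(\tau_0)}{2\pi h}+\Big(\frac{\operatorname{cap}(\tau_0)}{4\pi}+\frac3{8\pi}\Big)\log\frac1h+O(1).$$

### 1.4. Rates tending to zero

The authors of [HSV] ask for asymptotics when $\tau=\tau(h)\to0$. The uniformity of (1.5) gives an answer for $\tau\ge2\ell$.

**Corollary 4.** *Let $\Delta\varphi$ be bounded, and let $\tau=\tau(h)\to0$ with $\tau\ge2\ell$. Then $2\pi h\,N([0,e^{-\tau/h}])\to\int b_+$. If $L$ is trivial, $\varphi$ is smooth and (1.3) holds, then*
$$N([0,e^{-\tau/h}])=\frac1{2\pi h}\Big(\int(\Delta\varphi)_+-c_\gamma\tau^{2/3}+O(\tau)\Big)+O\Big(\tau^{-1/3}\log\frac1h\Big),$$
*where $c_\gamma=\frac12(\frac32)^{2/3}\int_\gamma|d\Delta\varphi|^{1/3}ds$.*

The term in $\tau^{2/3}$ dominates both errors when $\tau/(h\log(1/h))\to\infty$.

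### 1.5. Connection to earlier work

Sjöstrand and Vogel [SV] treated $\varphi=\sin(\operatorname{Im}z)$ on a torus by separation of variables, and found there the prefactor $h^{1/2}$ of Theorem 2. The role of the double obstacle problem and the constant $c_\gamma$ are due to [HSV], where the extension to line bundles is also proposed. For ample bundles, Berman [Be] had computed an average of the logarithms of the small eigenvalues. Finski [Fi] studies the analogous distribution for Toeplitz operators.

Our proofs use several known ideas.

- Fekete points are classical in weighted potential theory [ST], and rational functions are used to bound singular values of Cauchy-type matrices in [BT].
- The twisted estimate is that of Ohsawa and Takegoshi [OT], in the form given by Berndtsson [Bn].
- Applying Jensen's inequality to harmonic measure goes back to Szegő; see [Wi].
- Nested contact sets and boundary layers of width $h^{1/2}$ are familiar from the normal matrix model [HM], [HW].

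### 1.6. Organization of the paper

Section 2 collects $L^2$ estimates. Section 3 studies how the obstacle problem depends on $\tau$, and proves an identity which makes $V$ convex. In Section 4 we prove Theorem 1 by factoring $E_h$ into a semipositive and a seminegative bundle. Section 5 proves Theorem 2. There the difference quotient of $\psi_\tau$ with step $h^{1/2}$ replaces a description of the free boundary. Theorem 3 is proved in Appendix A.

Two questions are left open. We do not know whether (1.6) can fail at some $\tau$ under (1.3), which the weight of Theorem 3 violates. We also do not obtain a second term when $\tau=O(h\log(1/h))$.

## 2. $L^2$ estimates for line bundles with bounded curvature

### 2.1. Conventions

A *line bundle* will mean a Hermitian holomorphic line bundle $E$ with bounded curvature $B_E=\Delta\Phi$, where $|e|=e^{-\Phi}$ for a local holomorphic frame $e$. Thus $\Phi\in W^{2,p}_{\rm loc}$ for all $p<\infty$.

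We have $\int B_E=2\pi\deg E$, and every bounded function with integral in $2\pi\mathbb Z$ is a curvature. Multiplying the norm by $e^w$ subtracts $\Delta w$ from $B_E$. A holomorphic section $u\not\equiv0$ satisfies $\Delta\log|u|\ge-B_E$. The space of holomorphic sections is $H^0(E)$, and $\bar\partial$ has index $\deg E+1-\operatorname{genus}(M)$.

Norms of forms are normalized by $\|f\,d\bar z\|^2=\int|f|^2dx\,dy$, and likewise for $dz$. Let $K$ be the canonical bundle and $E^\vee=K\otimes E^{-1}$. The pairing $\langle f,\sigma\rangle=\frac1{2i}\int f\wedge\sigma$ makes $L^2(E^\vee)$ the dual of $L^2_{0,1}(E)$. The $\bar\partial$ operators of $E$ and $E^\vee$ are transposes of each other, up to sign.

Let $n_E(\lambda)$ be the number of singular values of $\bar\partial$ on $E$ in $[0,\lambda]$. By min–max, it is the largest dimension of a subspace of $W^{1,2}$ on which $\|\bar\partial u\|\le\lambda\|u\|$.

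### 2.2. The twisted inequality

With $\nabla_z=\partial_z-2\Phi_z$, we have locally
$$\partial_z\partial_{\bar z}|v|^2=|\nabla_zv|^2+|v_{\bar z}|^2+2\operatorname{Re}(\nabla_zv_{\bar z},v)-2\Phi_{z\bar z}|v|^2.$$
Multiply by a positive $\eta\in W^{2,p}$, $p>2$, and integrate by parts. Writing $\nabla'v=\nabla_zv\,dz$, we get for $v\in W^{1,2}$
$$\int\eta|\nabla'v|^2-\int\Big(\tfrac14\Delta\eta+\tfrac12B_E\eta\Big)|v|^2\le\int\eta|\bar\partial v|^2+\int|d\eta|\,|v|\,|\bar\partial v|,\tag{2.1}$$
with equality when $\eta=1$.

Put $\kappa=2+\max|B_K|$. Applying (2.1) with $\eta=1$ to compactly supported sections of $E^\vee$, and using duality, we obtain Hörmander's theorem in the following form.

**(H)** *If $B_E\ge\kappa$ on an open set $\Omega\subseteq M$, then for each $f\in L^2_{0,1}(\Omega,E)$ the equation $\bar\partial u=f$ has a solution on $\Omega$ with $\|u\|\le\|f\|$. If $\Omega=M$, then $\dim H^0(E)$ equals the index, and $\|u\|\le\|\bar\partial u\|$ for $u\perp H^0(E)$.*

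If $|B_E|\le R$ with $R\ge1$, then (2.1), the bound $|d|u||\le C(|\nabla'u|+|\bar\partial u|)$ and Sobolev's inequality give
$$\|u\|_{L^4}^2\le C\big(\|\bar\partial u\|^2+R\|u\|^2\big).\tag{2.2}$$

### 2.3. Frames and peak sections

Suppose that $|B_E|\le Cr^{-2}$ on a small disc $D(p,r)$. Subtracting the potential of $B_E$ from $\Phi$ produces a holomorphic frame with $|e|\asymp1$ on the disc. Hence, for $u$ holomorphic there,
$$|u(p)|\le Cr^{-1}\|u\|_{L^2(D(p,r))}.\tag{2.3}$$

Let $\Gamma_p$ be the Green function, with $\Delta\Gamma_p=2\pi\delta_p-2\pi/|M|$ and $\Gamma_p=\log\operatorname{dist}(\cdot,p)+O(1)$ uniformly in $p$. Put $\kappa'=\kappa+2\pi/|M|$.

**Lemma 2.1.** *Let $R\ge2$ and $r=c_0/R$, with $c_0$ small. Suppose that $\kappa'\le B_E\le C_0R$ on an open set $\Omega\supseteq D(p,r)$. Then there is a holomorphic section $g$ on $\Omega$ with $|g(p)|=1$ and $\|g\|_{L^2(\Omega)}\le R^C$, where $C=C(M,c_0,C_0)$.*

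*Proof.* Take a frame $e$ as above with $|e(p)|=1$, and a cutoff $\chi\in C_0^\infty(D(p,r))$ equal to $1$ on $D(p,r/2)$. The bundle $E(-p)$ of sections vanishing at $p$, with the norm $e^{-\Gamma_p}|\cdot|$, has curvature at least $\kappa$ on $\Omega$. Solve $\bar\partial v=e\,\bar\partial\chi$ in it by (H), and put $g=\chi e-v$. ∎

**Lemma 2.2.** *Let $\Omega$ be a smoothly bounded open set with $\overline\Omega\ne M$, and let $\Omega'\Subset\Omega$. If $|B_E|\le C_0$ on $\Omega$, then $E$ has a holomorphic frame on $\Omega$ with $\big|\log|e|\big|\le C(\Omega,\Omega',C_0)$ on $\Omega'$.*

*Proof.* We use two facts about noncompact Riemann surfaces [Fo, §§28, 30]. Holomorphic line bundles on them are trivial, and holomorphic $1$-forms with arbitrary periods exist.

Take any frame $e_0$ and write $\log|e_0|=f+H$, with $|f|\le C$ and $H$ harmonic. Fix harmonic functions $H_j$ whose conjugate periods on a basis of the finitely generated group $H_1(\Omega,\mathbb Z)$ are $2\pi\delta_{jk}$. For suitable $c_j\in[0,1)$ we have $H-\sum c_jH_j=\log|F|$, with $F$ holomorphic and nowhere zero. Take $e=e_0/F$. ∎

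We shall also use the following consequence of the mean value inequality, applied along a chain of discs.

**(M)** *Let $\Omega$ be connected and open, let $Z\subset\Omega$ have positive area, and let $\Omega'\Subset\Omega$. A superharmonic function $y\ge0$ on $\Omega$ with $y\ge1$ on $Z$ satisfies $y\ge c(\Omega,\Omega',Z)>0$ on $\Omega'$.*

## 3. The double obstacle problem with a varying gap

In this section $b$ is any bounded real function. We minimize
$$J(w)=\int\Big(\tfrac12|dw|^2+bw\Big)\quad\text{over }w\in W^{1,2}(M),\ 0\le w\le\tau,$$
and denote the minimum by $\mathcal J(\tau)$. If $b=\beta+\Delta\varphi$, the substitution $w=\varphi-\psi$ gives $\mathcal J=\mathcal E-\frac12\int|d\varphi|^2$.

Minimizers exist, and by convexity any two differ by a constant. Let $w_\tau$ be the smallest, and put $S_\tau^+=\{w_\tau=0\}$ and $S^-_\tau=\{w_\tau=\tau\}$.

**Proposition 3.1.** *We have $|\Delta w_\tau|\le|b|$, and*
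$$b-\Delta w_\tau=\mu^+_\tau-\mu^-_\tau,\qquad\mu^\pm_\tau:=\pm b\,1_{S^\pm_\tau}\ge0.\tag{3.1}$$
*If $s<t$, then $0\le w_t-w_s\le t-s$. Consequently $S^\pm_t\subseteq S^\pm_s$ and $\mu_t^\pm\le\mu_s^\pm$.*

*Proof.* The functional $\int\big(\frac12|dw|^2+b_+\max(w,0)-b_-\min(w,\tau)\big)$ equals $J$ on admissible functions, and truncation to $[0,\tau]$ does not increase it. So $w_\tau$ minimizes it on all of $W^{1,2}$. Its first variation gives $|\int dw_\tau\cdot d\phi|\le\int|b||\phi|$ for all $\phi$. Thus $|\Delta w_\tau|\le|b|$ and $w_\tau\in W^{2,p}$ for all $p<\infty$.

Admissible variations show that $b-\Delta w_\tau\ge0$ on $\{w_\tau<\tau\}$ and $b-\Delta w_\tau\le0$ on $\{w_\tau>0\}$. Also $\Delta w_\tau=0$ almost everywhere on each level set of $w_\tau$. This proves (3.1).

Next, $J(\min(u,v))+J(\max(u,v))=J(u)+J(v)$. For $u=w_s$ and $v=w_t$, the minimum is admissible for $s$ and the maximum for $t$. Both are therefore minimizers, so $w_s\le\min(w_s,w_t)$.

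For $u=w_s+t-s$ and $v=w_t$, the minimum is admissible for $t$, and the maximum minus $t-s$ is admissible for $s$. Since $J(w+c)=J(w)+c\int b$, both are again minimizers. Hence $w_t\le w_s+t-s$. ∎

Put $V(\tau)=\int\mu^+_\tau$. By (3.1), $\int\mu^-_\tau=V(\tau)-\int b$. For $s<t$ we introduce
$$G=\frac{w_t-w_s}{t-s}\in[0,1],\qquad\nu_\pm=\frac{\mu_s^\pm-\mu_t^\pm}{t-s}\ge0,\qquad\Theta=\int\big(G\nu_++(1-G)\nu_-\big)\ge0.\tag{3.2}$$
Then $\Delta G=\nu_+-\nu_-$. Moreover, $G=0$ on $S_t^+$ and $G=1$ on $S^-_t$.

**Proposition 3.2.** *We have $\mathcal J'=\int b-V$, so that (1.1) and (1.2) agree. Furthermore,*
$$\frac{V(s)+V(t)}2-\frac1{t-s}\int_s^tV(r)\,dr=\frac{t-s}2\,\Theta.\tag{3.3}$$
*The function $V$ is convex and nonincreasing, $V(0+)=\int b_+$, and $\operatorname{cap}=-V'$ wherever $V$ is differentiable.*

*Proof.* Monotonicity follows from Proposition 3.1. Choose a smooth $\chi$ equal to $1$ on $\{w_t\le t/3\}$ and to $0$ on $\{w_t\ge2t/3\}$. For $s$ near $t$ we have $V(s)=\int(\chi b-w_s\Delta\chi)$. So $V$ is locally Lipschitz.

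Let $m=(V(s)-V(t))/(t-s)=\int\nu_\pm$. Integration by parts gives $\int|dG|^2=m-\Theta\le m$. Expanding $J$ at $w_t$ and using (3.1), we get
$$\mathcal J(s)-\mathcal J(t)=\int(w_s-w_t)(\mu_t^+-\mu_t^-)+\frac12\int|d(w_s-w_t)|^2=(t-s)\int\mu_t^-+\frac{(t-s)^2}2(m-\Theta).$$
Hence $\mathcal J'(t)=-\int\mu^-_t$. Substituting this back into the last formula yields (3.3).

If the continuous function $V$ were not convex, it would lie strictly above its chord on the interior of some interval. This contradicts (3.3), since $\Theta\ge0$.

We have $J(w)\ge-\tau\int b_-$, and $J(\tau\chi)=\tau\int b\chi+O(\tau^2)$ for smooth $0\le\chi\le1$. So $\mathcal J(\tau)/\tau\to-\int b_-$ as $\tau\to0$, which gives $V(0+)=\int b_+$.

Finally, $\operatorname{cap}(t)\le\int|dG|^2\le m$. If $\chi$ is admissible for $\operatorname{cap}(s)$, then $m=-\int\chi\Delta G\le\|d\chi\|\,m^{1/2}$, so $m\le\operatorname{cap}(s)$. Thus $\operatorname{cap}(\tau)$ lies between the one-sided derivatives of $-V$ at $\tau$. ∎

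For trivial $L$, we have $V(\tau)=0$ exactly when $\psi_\tau$ is constant, that is, when $\tau\ge\operatorname{osc}\varphi$. By convexity, the one-sided derivatives of $V$ are negative on $(0,\operatorname{osc}\varphi)$. So the capacity is positive there.

## 4. Bounds on the counting function up to polynomial factors

Theorem 1 will follow from a statement with no asymptotic parameter. Until Section 4.3, constants depend only on $M$ and its metric.

**Proposition 4.1.** *Let $|B_E|\le R$ with $R\ge2$, and let $T\ge1$. Let $w,\mu^\pm,S^\pm$ be given by Proposition 3.1 for $b=B_E$ and $\tau=T$, and put $\mathcal N=\frac1{2\pi}\int\mu^+$. Then*
$$n_E(R^{-C}e^{-T})\le\mathcal N+C,\qquad n_E(R^Ce^{-T})\ge\mathcal N-C.$$

Let $E'$ be $E$ with the norm $|\cdot|'=e^w|\cdot|$. Its curvature is $\mu^+-\mu^-$. Note that $0\le\mu^\pm\le R$ and $|\cdot|\le|\cdot|'\le e^T|\cdot|$.

### 4.1. The upper bound

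Choose a line bundle $\Lambda$ with curvature $\mu^-+\kappa_1$, where the constant $\kappa_1\in[\kappa',\kappa'+2\pi/|M|]$ makes the degree an integer. Then $F=E'\otimes\Lambda$ has curvature $\mu^++\kappa_1$. By (H), $\dim H^0(F)\le\mathcal N+C$ and $\dim H^0(\Lambda)\le CR$.

We look for a section of $\Lambda$ that is rarely small. Let $\sigma=\sum\alpha_j\sigma_j$, where $(\sigma_j)$ is an orthonormal basis of $H^0(\Lambda)$ and the $\alpha_j$ are independent standard complex Gaussians. By Lemma 2.1, the variance $\sum|\sigma_j(z)|^2$ of $\sigma(z)$ is at least $R^{-C}$ at every point. So the set $Z=\{|\sigma|\le\delta\}$ has expected area at most $R^C\delta^2$, while $\|\sigma\|^2$ has expectation at most $CR$.

Given $c_1>0$, Markov's inequality and (2.3) therefore provide $\sigma\in H^0(\Lambda)$ and $\delta\ge R^{-C}$ with
$$|\sigma|\le R^C\ \text{ on }M,\qquad|Z|\le c_1R^{-2}.$$

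Suppose that $\|\bar\partial u\|'\le\|u\|'$. By (2.2) and the Cauchy–Schwarz inequality, at most half of $\|u\|'^2$ comes from $Z$, provided that $c_1$ is small. If also $u\sigma\perp H^0(F)$, then (H) gives
$$\|u\|'\le\sqrt2\,\delta^{-1}\|u\sigma\|\le\sqrt2\,\delta^{-1}\|\sigma\bar\partial u\|\le R^C\|\bar\partial u\|'.$$
The resulting inequality is trivial when $\|\bar\partial u\|'>\|u\|'$. Hence $\|u\|\le R^Ce^T\|\bar\partial u\|$ on the subspace $\{u;\ u\sigma\perp H^0(F)\}$. Its codimension is at most $\mathcal N+C$, which proves the first bound.

### 4.2. The lower bound

If $S^-$ is empty, then $\mathcal N=\deg E$ and the bound follows from the index formula. We may therefore assume that $S^-\ne\emptyset$ and that $\mathcal N$ is large.

Choose $F$ with curvature $(\lfloor\mathcal N\rfloor/\mathcal N)\mu^+$, and let $d=\dim H^0(F)$. Then $\mathcal N-C\le d\le CR$. For $f\in H^0(F)$, the function $\log|f|$ is subharmonic off $S^+$, so $\max_M|f|=\max_{S^+}|f|$.

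Take a basis $(s_i)$ of $H^0(F)$, and points $a_1,\dots,a_d\in S^+$ maximizing $|\det(s_i(a_j))|$. The maximum is positive. Cramer's rule gives $f_j\in H^0(F)$ with $|f_j(a_i)|=\delta_{ij}$ and $|f_j|\le1$ on $S^+$, hence on $M$.

Since $|\Delta w|\le R$, we have $|dw|\le CR$. Choose $r=c_0/R$ so that $w$ varies by at most $1/4$ on closed discs of radius $2r$. Let $U_r$ be the closed $r$-neighborhood of $S^-$, and let $\Omega=M\setminus U_r$. As $T\ge1$, the discs $D(a_j,r)$ do not meet $U_{2r}$.

The bundle $\Lambda=E'\otimes F^{-1}$ has curvature in $[0,R]$ on $\Omega$. Fix $q\in S^-$ and multiply the norm of $\Lambda$ by $\exp(\kappa'|M|\Gamma_q/2\pi)$. On $\Omega$ this factor lies in $[R^{-C},R^C]$ and adds $\kappa'$ to the curvature. Apply Lemma 2.1 and return to the original norm. We obtain holomorphic sections $g_j$ of $\Lambda$ on $\Omega$ with
$$|g_j(a_j)|=1,\qquad\|g_j\|_{L^2(\Omega)}\le R^C.$$

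Let $\chi$ vanish near $U_r$ and equal $1$ off $U_{2r}$, with $|d\chi|\le CR$. Consider the sections $u=\chi\sum_jc_jf_jg_j$ of $E$, for $c\in\mathbb C^d$. On $D(a_j,r)$, the section $u$ is holomorphic and $w\le1/4$. So (2.3) gives
$$|c_j|=|u(a_j)|'\le CR\,\|u\|.$$
In particular, these sections form a space of dimension $d$. The form $\bar\partial u$ is supported where $w\ge T-1/4$, so
$$\|\bar\partial u\|\le e^{1/4-T}\|\bar\partial u\|'\le R^Ce^{-T}\max_j|c_j|\le R^{C'}e^{-T}\|u\|.$$
This completes the proof of Proposition 4.1. ∎

### 4.3. Proofs of Theorem 1 and Corollary 4

Suppose first that $b=\beta+\Delta\varphi$ is bounded. The bundle $E_h$ has curvature $b/h$, and the minimizer for the data $(b/h,\tau/h)$ is $w_\tau/h$. Also $N([0,\lambda])=n_{E_h}(\lambda/h)$. Proposition 4.1 therefore gives (1.5) with
$$\ell=Ch\log\frac{1+\|b\|_\infty}h,\qquad C=C(M).\tag{4.1}$$
In particular, (1.4) holds for such weights.

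If $\|\varphi-\tilde\varphi\|_\infty\le\delta$, then by min–max the singular values for the two weights differ by a factor of at most $e^{2\delta/h}$. For weights with bounded Laplacian, (1.4) then yields
$$V_\varphi(\tau+2\delta)\le V_{\tilde\varphi}(\tau).\tag{4.2}$$

Now let $\varphi$ be continuous, and let smooth $\varphi_j$ converge to it uniformly. By (4.2) and convexity, the functions $V_{\varphi_j}$ are locally equi-Lipschitz and converge locally uniformly to a convex nonincreasing function.

If $\psi$ is admissible in (1.1) for $(\tilde\varphi,\tau)$, then $\psi-\delta$ is admissible for $(\varphi,\tau+2\delta)$. Thus $\mathcal E_\varphi(\tau+2\delta)\le\mathcal E_{\tilde\varphi}(\tau)+C\delta$, and the same holds with the weights exchanged. It follows that $\mathcal E_{\varphi_j}\to\mathcal E_\varphi$. Hence $\mathcal E_\varphi$ is $C^1$, the limit of $V_{\varphi_j}$ is the function $V_\varphi$ of (1.1), and (4.2) extends to continuous weights.

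Consequently, whenever $\tilde\varphi$ is smooth and $\|\varphi-\tilde\varphi\|_\infty\le\delta$, the bounds (1.5) hold for $\varphi$ with
$$\ell=4\delta+Ch\log\frac{1+\|\beta+\Delta\tilde\varphi\|_\infty}h.$$
Letting $h\to0$ and then $\delta\to0$ proves (a). If $\varphi\in C^\alpha$ with $0<\alpha\le1$, mollification allows $\delta=h$ and $\|\Delta\tilde\varphi\|_\infty\le Ch^{-2/\alpha}$. This proves (b). ∎

The first assertion of Corollary 4 follows from (1.5) and $V(0+)=\int b_+$. Under (1.3), Theorems 5 and 6 of [HSV] together give
$$V(\tau)=\int(\Delta\varphi)_+-c_\gamma\tau^{2/3}+O(\tau),\qquad\tau\to0.$$
Insert this in (1.5), and use $(\tau\pm\ell)^{2/3}=\tau^{2/3}+O(\ell\tau^{-1/3})$. ∎

## 5. The second term

We assume that $b$ is bounded and fix a countable base $\mathcal U$ of the topology of $M$.

If $\mu^+_\tau$ or $\mu^-_\tau$ vanishes for some $\tau$, then $V$ is constant from $\tau$ on. At all larger rates the capacity vanishes, and (1.6) and (1.7) follow from Theorem 1. It remains to consider rates $\tau_0$ with $\mu^\pm_{\tau_0}\ne0$. We impose two conditions.

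(i) As $\tau\to\tau_0$, we have $V(\tau)=V(\tau_0)+V'(\tau_0)(\tau-\tau_0)+O((\tau-\tau_0)^2)$.

(ii) For every $U\in\mathcal U$ and both signs, $\tau_0\ne\sup\{s;\ \int_U\mu^\pm_s>0\}$.

Condition (i) holds almost everywhere, because $V$ is convex. Condition (ii) excludes countably many rates.

**Proposition 5.1.** *For such a $\tau_0$ there is a constant $C$ such that, for small $h$ and $|\tau-\tau_0|\le h^{1/2}$,*
$$N([0,C^{-1}h^{1/2}e^{-\tau/h}])\le\frac{V(\tau)}{2\pi h}+C,\qquad N([0,Ch^{1/2}e^{-\tau/h}])\ge\frac{V(\tau)}{2\pi h}-C.$$

Theorem 2 follows from this. Taking $\tau=\tau_0\mp h\log C$ and using (i) gives (1.7). A further shift of $\tau$ by $-\frac h2\log\frac1h$ gives (1.6), since $V'(\tau_0)=-\operatorname{cap}(\tau_0)$. A shift by $\pm kh$ changes $V(\tau)/(2\pi h)$ by $\mp k\operatorname{cap}(\tau_0)/(2\pi)+o(1)$. Taking $k$ large gives the assertion on $t_n$.

From now on, constants may depend on $\varphi$, $L$ and $\tau_0$, but not on $h$ or $\tau$.

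### 5.1. A separating collar and an averaged weight

The sets $\Sigma^\pm=\operatorname{supp}\mu^\pm_{\tau_0}$ are compact, nonempty and disjoint. Take a smoothly bounded open set $D\supset\Sigma^+$ with $\overline D\cap\Sigma^-=\emptyset$. Remove the components of $D$ that miss $\Sigma^+$. Then adjoin to $D$ the closures of the components of $M\setminus\overline D$ that miss $\Sigma^-$. Now every component of $D$ meets $\Sigma^+$, and every component of $M\setminus\overline D$ meets $\Sigma^-$.

Choose a smooth function $x$ with $D=\{x<0\}$, with $dx\ne0$ on $\{|x|\le6\}$, and with $\Sigma^\pm\subset\{\pm x<-6\}$. Put
$$A_j=\{|x|\le j\},\qquad D^\pm_j=\{\pm x<j\}.$$
Condition (ii) and the monotonicity of $\mu_s^\pm$ have two consequences. First, $\operatorname{supp}\mu_s^\pm\subset\{\pm x<-6\}$ for all $s$ near $\tau_0$. Second, there is $t_0>\tau_0$ such that $S^\pm_{t_0}$ meets each component of each $D_j^\pm$, $0\le j\le6$, in a set of positive area.

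Put $\varepsilon=h^{1/2}$, $s=\tau-\varepsilon$ and $t=\tau+\varepsilon$. Let $G,\nu_\pm,\Theta$ be as in (3.2), and set
$$G_+=G,\qquad G_-=1-G,\qquad\bar\mu^\pm=\tfrac12(\mu_s^\pm+\mu_t^\pm)=\mu_t^\pm+\varepsilon\nu_\pm.$$
Convexity, (3.3) and (i) give $\varepsilon\Theta\le\frac12(V(s)+V(t))-V(\tau)=O(h)$. Since $G_\pm\mu_t^\pm=0$, we obtain
$$\nu_\pm\le\frac C\varepsilon,\qquad\int G_\pm\nu_\pm\le C\varepsilon,\qquad\int G_\pm\bar\mu^\pm\le Ch,\qquad\int\bar\mu^+=V(\tau)+O(h).\tag{5.1}$$

We have $\Delta G_\pm\le\nu_\pm$ on $M$, with equality on $D_6^\pm$. For small $h$, the function $G_\mp$ is thus superharmonic on $D_6^\pm$ and equal to $1$ on $S^\pm_{t_0}$. By (M),
$$G_\mp\ge c>0\quad\text{on }D_5^\pm.\tag{5.2}$$

Let $w_+=\frac12(w_s+w_t)$ and $w_-=\tau-w_+$. Then $w_+=w_s+\varepsilon G_+$ and $w_-=s-w_s+\varepsilon G_-$. Hence
$$m_\pm:=e^{-2w_\pm/h}\le e^{-2G_\pm/\varepsilon},\quad\text{with equality where }\nu_\pm>0.\tag{5.3}$$

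Let $E'$ be $E_h$ with its norm multiplied by $e^{w_+/h}$. Its curvature is $(\bar\mu^+-\bar\mu^-)/h$. From now on, pointwise norms of $u$ are taken in $E'$, and $\|u\|_A$ denotes the $L^2$ norm over $A$. Put
$$X(u)^2=\int m_-^{-1}|\bar\partial u|^2,\qquad Y(u)^2=\int m_+|u|^2.$$
In the original norms, the quotient $\|Pu\|/\|u\|$ equals $he^{-\tau/h}X(u)/Y(u)$. To prove Proposition 5.1 it therefore suffices to show:

**(A)** $Y\le C\varepsilon X$ on a subspace of codimension at most $V(\tau)/(2\pi h)+C$;

**(B)** $\varepsilon X\le CY$ on a subspace of dimension at least $V(\tau)/(2\pi h)-C$.

Choose line bundles $F_\pm$ on $M$ with curvatures $\bar\mu^\pm/h+\kappa_\pm$, where $\kappa_\pm\in[\kappa,\kappa']$ are constants. On $D_6^+$ the bundle $F_+\otimes E'^{-1}$ has uniformly bounded curvature, and so does $F_-^\vee\otimes E'^{-1}$ on $D_6^-$. Lemma 2.2 gives holomorphic identifications
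$$E'\simeq F_+\ \text{ on }D_5^+,\qquad E'\simeq F_-^\vee\ \text{ on }D_5^-,\tag{5.4}$$
which change norms by uniformly bounded factors. Likewise, $E'$ has a holomorphic frame of norm $\asymp1$ on $A_5$. Finally, fix a smooth partition of unity $\chi_++\chi_-=1$ with $\operatorname{supp}\chi_\pm\subset D_1^\pm$.

### 5.2. The upper bound

Put $\rho_\pm=1+\varepsilon^{-1}e^{-G_\pm/\varepsilon}$.

**Lemma 5.2.** *Every $W^{1,2}$ section $v$ of $F_\pm^\vee$ satisfies*
$$\int(\varepsilon+G_\pm)|v|^2\le18\int\rho_\pm^{-1}|\bar\partial v|^2.$$

*Proof.* We drop the sign. Apply (2.1) with $\eta=f(G)$, where
$$f(y)=2\varepsilon+2y-\tfrac12y^2+\varepsilon(1-e^{-y/\varepsilon}),\qquad0\le y\le1.$$
Then $1\le f'\le3$, $f''(G)=-\rho$, and $2\varepsilon+G\le\eta\le3(\varepsilon+G)\le9/\rho$.

The curvature $B$ of $F^\vee$ is at most $-\nu/\varepsilon-2$, and $\Delta\eta\le3\nu-\rho|dG|^2$. Therefore
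$$-\tfrac14\Delta\eta-\tfrac12B\eta\ge-\tfrac34\nu+\tfrac14\rho|dG|^2+\nu+\eta\ge\tfrac14\rho|dG|^2+\eta.$$
On the right side of (2.1) we use
$$|d\eta|\,|v|\,|\bar\partial v|\le\tfrac14\rho|dG|^2|v|^2+9\rho^{-1}|\bar\partial v|^2.$$
The terms in $|dG|^2$ cancel, and the lemma follows. ∎

By (5.3), $\rho_-^{-1}\le\min(1,\varepsilon m_-^{-1})$. Applying the lemma to $\chi_-u$ by means of (5.4), we get for every $u$
$$\int(\varepsilon+G_-)|\chi_-u|^2\le C\varepsilon X^2+C\|u\|_{A_1}^2.\tag{5.5}$$

By duality, the lemma also solves $\bar\partial v=f$ in $F_+$, with $\int\rho_+|v|^2\le18\int(\varepsilon+G_+)^{-1}|f|^2$. The minimal solution is the one orthogonal to $H^0(F_+)$ for the weight $\rho_+$. Suppose that $\chi_+u$ has this orthogonality. By (H) and (5.1), this imposes at most $V(\tau)/(2\pi h)+C$ linear conditions on $u$.

By (5.2) and (5.3), we have $G_+\ge c$ on $A_1$, and $m_\mp\le C\varepsilon^2$ on $D_5^\pm$. Hence
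$$\int\rho_+|\chi_+u|^2\le C\varepsilon X^2+C\|u\|_{A_1}^2.\tag{5.6}$$

Now $\rho_+\ge\max(1,m_+/\varepsilon)$. Also $\varepsilon+G_-\ge cm_+/\varepsilon$ on $D_1^-$, and $G_-\ge c$ on $A_2$. Adding (5.5) and (5.6), we obtain
$$\varepsilon^{-1}Y^2+\|u\|_{A_2}^2\le C\varepsilon X^2+C\|u\|_{A_1}^2.\tag{5.7}$$

In the bounded frame on $A_5$, interior ellipticity bounds the $W^{1,2}(A_1)$ norm of $u$ by $C(\|u\|_{A_2}+\|\bar\partial u\|_{A_2})$. By Rellich's theorem, for each $\delta>0$ there are $C(\delta)$ further linear conditions under which
$$\|u\|_{A_1}^2\le\delta\big(\|u\|^2_{A_2}+\|\bar\partial u\|_{A_2}^2\big)\le\delta\|u\|_{A_2}^2+C\delta\varepsilon^2X^2.$$
For a small fixed $\delta$, the last term of (5.7) is absorbed. This proves (A).

### 5.3. The lower bound

The next lemma bounds a holomorphic section on the collar by its mass in the boundary layer that carries $\nu_\pm$.

**Lemma 5.3.** *Let $u$ be a holomorphic section over $D_3^\pm$ of a line bundle with curvature at most $\bar\mu^\pm/h+C_0$. Suppose that $\max_{\{\pm x=2\}}|u|\le C_0\max_{A_1}|u|$. Then, for small $h$,*
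$$\max_{A_1}|u|^2\le C\int m_\pm|u|^2\nu_\pm,$$
*where $C$ depends on $C_0$.*

*Proof.* We take the sign $+$, the other case being symmetric. We may assume that $\max_{A_1}|u|=|u(z)|=1$ with $z\in A_1$. Let $\Omega$ be the component of $D_2^+$ containing $z$.

Put $q=\nu_+/(G_++h)$. This is a bounded nonnegative function, and $(-\Delta+q)(G_++h)=0$ on $\Omega$. Let $\zeta\ge0$ be the Dirichlet Green function of $-\Delta+q$ on $\Omega$ with pole $z$, extended by zero.

The function $\zeta$ is at most the Green function of $-\Delta$. So $\int\zeta\le C$, and $\zeta\le C$ on $\{x=-2\}$. On that set $G_+\ge c$, by (5.2). The maximum principle then gives $\zeta\le C(G_++h)$ on $\{x\le-2\}$. Together with (5.1), this yields
$$q\zeta\le C\nu_+,\qquad\int\zeta\,\bar\mu^+\le Ch.\tag{5.8}$$

We claim that $\theta=\int q\zeta$ lies in $[c,1]$. Let $y$ solve $(-\Delta+q)y=0$ in $\Omega$, with $y=1$ on $\partial\Omega$. Then $0\le y\le1$, $y$ is subharmonic, and $\theta=1-y(z)$. By (5.2) and the maximum principle, $y\le C(G_++h)$. Thus $y\le1/2$ on $S^+_{t_0}\cap\Omega$ for small $h$. Applying (M) to $2(1-y)$ proves the claim.

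The function $U=\log|u|$ belongs to every $L^p(\Omega)$, $p<\infty$, is at most $\log C_0$ on $\partial\Omega$, and satisfies
$$(-\Delta+q)U\le\bar\mu^+/h+C_0+qU.$$
By the maximum principle and (5.8),
$$0=U(z)\le C+\int q\zeta\,U.$$
Where $q>0$, (5.3) gives $2U=\log(m_+|u|^2)+2G_+/\varepsilon$. Moreover, $\int q\zeta\,G_+/\varepsilon\le C$ by (5.8) and (5.1). Jensen's inequality now yields
$$-C\le\int q\zeta\log(m_+|u|^2)\le\theta\log\Big(\frac1\theta\int q\zeta\,m_+|u|^2\Big).$$
Since $\theta\ge c$ and $q\zeta\le C\nu_+$, the lemma follows. ∎

Let $\sigma\in H^0(F_-)$. On $D_6^+$ the curvature of $F_-$ is the constant $\kappa_-$. Lemma 2.2 and the maximum principle give $\max_{\{x=-2\}}|\sigma|\le C\max_{\{x=0\}}|\sigma|$. By Lemma 5.3 and (5.1),
$$\max_{A_1}|\sigma|^2\le\frac C\varepsilon\int_{\{x>5\}}m_-|\sigma|^2.\tag{5.9}$$

By (5.4), we may regard $\sigma$ as a section of $E'^\vee$ on $D_5^-$. Let $\sigma^*$ be its pointwise metric dual, an $E'$-valued $(0,1)$-form, and put
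$$f_\sigma=1_{\{x>5\}}\,m_-\sigma^*.$$
The map $\sigma\mapsto f_\sigma$ is antilinear and injective. Consider the space
$$\mathcal H=\{u\in W^{1,2}(E');\ \bar\partial u=f_\sigma\text{ for some }\sigma\in H^0(F_-)\}.$$
Its dimension is at least $\dim H^0(F_-)$ plus the index of $\bar\partial$ on $E'$. By (5.1),
$$\dim\mathcal H\ge\frac1{2\pi h}\Big(\int\bar\mu^-+\int b\Big)-C\ge\frac{V(\tau)}{2\pi h}-C.$$

Let $u\in\mathcal H$, with $\bar\partial u=f_\sigma$. Integrating by parts and using (5.9), we get
$$X^2=\int_{\{x>5\}}m_-|\sigma|^2=\langle\bar\partial u,\chi_-\sigma\rangle\le C\|u\|_{A_1}\max_{A_1}|\sigma|\le C\varepsilon^{-1/2}X\|u\|_{A_1}.$$
Thus
$$\varepsilon X^2\le C\|u\|^2_{A_1}.\tag{5.10}$$

Inserting (5.10) in (5.5), and using (5.2), gives $\|u\|_{\{1\le x\le3\}}\le C\|u\|_{A_1}$. Since $u$ is holomorphic on $D_5^+$, (2.3) shows that $\max_{\{x=2\}}|u|\le C\max_{A_1}|u|$. So Lemma 5.3 applies to $u$. With (5.1), it gives
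$$\|u\|^2_{A_1}\le C\varepsilon^{-1}Y^2.$$
Together with (5.10), this is (B). Proposition 5.1 and Theorem 2 are proved. ∎

## Appendix A. An exceptional rate: proof of Theorem 3

Let $M=\mathbb C/(2\pi\mathbb Z+2\pi i\mathbb Z)$, with $z=x+iy$. Take $\varphi=\varphi(y)$ with
$$\varphi'(y)=\big(\cos y+\tfrac12\big)^3-\tfrac78.$$
The right side has mean zero, and it decreases from $5/2$ to $-1$ on $[0,\pi]$.

On the Fourier mode $e^{ikx}$, the operator $e^{-\varphi/h}h\bar\partial\,e^{\varphi/h}$ acts as $\frac i2P_\xi$, where
$$P_\xi=h\partial_y+\phi_\xi',\qquad\phi_\xi=\varphi+\xi y,\qquad\xi=hk.$$
For $k\ge1$,
$$P_\xi^{-1}f(y)=\frac1{h(1-e^{-2\pi k})}\int_{y-2\pi}^ye^{(\phi_\xi(y')-\phi_\xi(y))/h}f(y')\,dy'.\tag{A.1}$$
For $k\le-1$ there is an analogous formula, with an integral over $[y,y+2\pi]$. The maximum of $\phi_\xi(y')-\phi_\xi(y)$ in these formulas is
$$T(\xi)=\int_0^{2\pi}(\varphi'+\xi)_\mp\,dy\qquad\text{for }\pm\xi\ge0.$$
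The function $T$ increases from $0$ to $\operatorname{osc}\varphi$ on $[-5/2,0]$, decreases to $0$ on $[0,1]$, and vanishes elsewhere. For $\xi\ne0$, $|T'(\xi)|$ is the length of the arc on which the integrand is positive.

We bound the positive kernel in (A.1) by its maximum, and test it on intervals of length $h$. This gives
$$h\log\|P_\xi^{-1}\|=T(\xi)+O(h\log(1/h))\tag{A.2}$$
for $k\ne0$ and $\xi\in(-5/2,1)$. For $\xi$ outside this interval, $\|P_\xi^{-1}\|\le C/h$.

For $\xi\in(-5/2,1)$, the function $\phi_\xi$ has one local minimum $y_0$ and one local maximum per period. If $a(y_0)=0$, we solve for $a$ starting from $y_0$ in both directions, up to the adjacent maxima, and find $\|a\|\le Ch^{-1}\|P_\xi a\|$. So each mode contributes at most one exponentially small singular value. By (A.2) and Theorem 1, $V(\tau)=2\pi\,|\{T\ge\tau\}|$.

Put $\xi_0=7/8$ and $\tau_0=T(\xi_0)$, and let $\xi_1\in(-5/2,0)$ be the other solution of $T(\xi)=\tau_0$. Write $d_j=|T'(\xi_j)|$, so that $d_0=2\pi/3$. Near both points $T$ is of class $C^{1,1/3}$. Hence $V$ is $C^1$ near $\tau_0$, and
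$$V(\tau_0)=2\pi(\xi_0-\xi_1),\qquad\operatorname{cap}(\tau_0)=2\pi\Big(\frac1{d_0}+\frac1{d_1}\Big).$$

By (A.2), only the modes with $|\xi-\xi_j|\le Ch\log(1/h)$ need a closer look. For these, the exponent in the kernel of $P_\xi^{-1}$ is maximal only at one pair of critical points of $\phi_\xi$. Let $I_\pm$ be the integrals of $e^{-2|\phi_\xi(y)-\phi_\xi(y_\pm)|/h}$ over fixed small neighborhoods of these points $y_\pm$. The Hilbert–Schmidt norm from above, and a test function from below, give
$$\|P_\xi^{-1}\|\asymp h^{-1}e^{T(\xi)/h}(I_+I_-)^{1/2}.$$

The critical values of $\varphi'$ are $-1$, $-7/8$ and $5/2$. So the critical points of $\phi_{\xi_1}$ are nondegenerate, and $I_\pm\asymp h^{1/2}$ for the modes near $\xi_1$. Those of $\phi_{\xi_0}$ are quartic, and $I_\pm\asymp h^{1/4}$ for $|\xi-\xi_0|\le h^{3/4}$. The small singular value is therefore $\asymp h^{1/2}e^{-T(\xi)/h}$ near $\xi_1$, and $\asymp h^{3/4}e^{-T(\xi)/h}$ near $\xi_0$. Counting the points $\xi\in h\mathbb Z$, we find
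$$N([0,e^{-\tau_0/h}])=\frac{\xi_0-\xi_1}h+\Big(\frac3{4d_0}+\frac1{2d_1}\Big)\log\frac1h+O(1).$$
The coefficient of the logarithm exceeds $\operatorname{cap}(\tau_0)/(4\pi)$ by $1/(4d_0)=3/(8\pi)$. ∎
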